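\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IT}{\mathbb T}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\Z}{\mathcal Z}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title[On decompositions into closed $3$-manifolds]{On decompositions of balls and spheres into closed $3$-manifolds}
\author{Claude}
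\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an upper semicontinuous decomposition of the $12$-dimensional ball into closed connected $3$-manifolds. From it we derive that every sphere $S^m$ with $m\ge12$ has such a decomposition whose quotient space is $(m-3)$-dimensional, has infinitely generated second homology group, and is not locally contractible. Consequently, for all $n\ge3$ and $k\ge9$ there is a closed $(n+k)$-manifold $M$ with an upper semicontinuous decomposition $\G$ into closed connected $n$-manifolds such that $M/\G$ is not an ANR; if $n$ and $k$ are odd, then $M$ has non-zero Euler characteristic. This answers two questions of R.~Daverman in the negative. We also prove that every upper semicontinuous decomposition of a finite-dimensional compactum into closed connected $3$-manifolds extends to such a decomposition of a sphere.
\end{abstract}

\maketitle

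In this paper we study upper semicontinuous decompositions $\G$ of an $(n+k)$-dimensional manifold $M$ into closed connected $n$-manifolds. Fiber bundles and Seifert fibrations are the basic examples, and the main problem of the subject is to decide how much of their regularity survives in general. In small codimension a great deal does. R.~Daverman \cite{D85} proved that for $k=1$ the quotient space $M/\G$ is a $1$-manifold, possibly with boundary. Daverman and J.~Walsh \cite{DW85} proved that for $k=2$ it is a $2$-manifold, provided $M$ and the elements of $\G$ are orientable. In higher codimension, positive results on the local structure of $M/\G$ were obtained under homological restrictions on the elements by Daverman and Walsh \cite{DW87} and by D.~Snyder \cite{Sn}. The following two questions are among those posed by Daverman in \cite{D90}; for the background see his survey \cite{D86}.
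\begin{itemize}
\item Is $M/\G$ always an ANR?
\item If $M$ is closed and the numbers $n,k$ are both odd, must the Euler characteristic $\chi(M)$ be zero?
\end{itemize}
To the best of our knowledge both questions have remained open. We answer them negatively. A single decomposition of the sphere $S^{12}$ into $3$-manifolds is a counterexample to both.

The construction has two ingredients. The first is R.~Oliver's action of $\SO(3)$ on the $8$-ball \cite{Ol}. In Section~\ref{s:prelim} we check that all its orbits are $3$-manifolds except for one projective plane. The second is a decomposition of the $4$-ball into circles and $3$-manifolds, described in Section~\ref{s:four}. Its quotient space contains arbitrarily small homologically essential $2$-spheres.

In Section~\ref{s:shrink} we explain how to combine two such decompositions. Over each point of the $4$-ball we place a copy of Oliver's action, and we let the copies shrink to a point as the base point approaches a $3$-dimensional element. Over each circle the exceptional orbits then sweep out the $3$-manifold $S^1\times\RP^2$, so that all elements acquire the same dimension.

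The main results are Theorems~\ref{ball} and \ref{sphere} and Corollary~\ref{answer} in Section~\ref{s:main}. In Section~\ref{s:ext} we use the decomposed $12$-ball to prove an Extension Theorem. For $n=3$ it reduces another question of Daverman, whether $M/\G$ is finite-dimensional, to a question about compacta. We do not settle that question, nor the variant of the ANR question in which all elements are required to be homeomorphic.

\section{Preliminaries}\label{s:prelim}

A {\em compactum} is a compact metrizable space, and all maps are continuous. By $B^d$ we denote the closed unit ball of $\IR^d$ and by $S^{d-1}$ its boundary. For a manifold $W$ we put $\Int W=W\setminus\partial W$. Unless stated otherwise, homology is singular with integer coefficients.

A {\em decomposition} of a compactum $X$ is a partition $\G$ of $X$ into non-empty closed sets, called its {\em elements}. A set is {\em saturated} if it is a union of elements. The decomposition is {\em upper semicontinuous} (briefly, {\em usc}) if the quotient map $X\to X/\G$ is closed. This holds if and only if the relation
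$$R(\G)=\bigcup_{F\in\G}F\times F$$
is closed in $X\times X$, and in this case $X/\G$ is a compactum. Our general reference is \cite{Dbook}. By an {\em $n$-decomposition} we understand a usc decomposition all of whose elements are closed connected $n$-manifolds.

We shall use three elementary facts without further mention. The restriction of a usc decomposition $\G$ to a closed saturated set $Y$ is usc, and its quotient space, denoted by $Y/\G$, is a subspace of $X/\G$. For any compactum $P$ the sets $F\times\{p\}$, where $F\in\G$ and $p\in P$, form a usc decomposition of $X\times P$ with quotient space $(X/\G)\times P$. Finally, a map between decomposed compacta that sends each element into an element induces a map of the quotient spaces.

From dimension theory \cite{En} we need the Countable Closed Sum Theorem, the inequality $\dim(X\times Y)\le\dim X+\dim Y$, and the Hurewicz inequality. The latter says that $\dim X\le\dim Y+n$ whenever there is a map $X\to Y$ of compacta whose fibers have dimension at most $n$.

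\begin{definition}
We say that a compactum $Y$ {\em has small essential spheres} if there are a point $y\in Y$ and maps $\sigma_i:S^2\to Y$ and $f_i:Y\to S^2$, $i\ge1$, such that
\begin{itemize}
\item $f_i\circ\sigma_l$ has degree $1$ for $i=l$ and degree $0$ for $i\ne l$;
\item each neighborhood of $y$ contains all but finitely many of the sets $\sigma_i(S^2)$.
\end{itemize}
\end{definition}

\begin{lemma}\label{small}
Let $Y$ be a compactum having small essential spheres.
\begin{enumerate}
\item The group $H_2(Y)$ is not finitely generated.
\item The space $Y$ is not locally contractible and hence is not an ANR.
\item If $Y'$ is a compactum and $s:Y\to Y'$, $\rho:Y'\to Y$ are maps with $\rho\circ s=\mathrm{id}$, then $Y'$ has small essential spheres.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The homomorphisms $(f_i)_*$ show that the classes $(\sigma_i)_*[S^2]$ are linearly independent.

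2. For every neighborhood $U$ of $y$ the image of $H_2(U)\to H_2(Y)$ contains one of these classes. So $U$ is not contractible in $Y$.

3. Use the point $s(y)$ and the maps $s\circ\sigma_i$ and $f_i\circ\rho$.
\end{proof}

We shall rely on two known theorems. The first is due to M.~Brown \cite{Brown}.

\begin{theorem}[Brown]\label{brown}
A manifold which is the union of an increasing sequence of open subsets homeomorphic to $\IR^d$ is homeomorphic to $\IR^d$.
\end{theorem}

The second is due to R.~Oliver \cite{Ol}; see also the Introduction of \cite{GZ}.

\begin{theorem}[Oliver]\label{oliver}
There is a smooth action of $\SO(3)$ on $B^8$ such that every point of the boundary sphere $S^7$ has finite isotropy group.
\end{theorem}

The orbit structure that we need can be read off from this statement by standard facts on transformation groups, all of which can be found in \cite{Bre}.

\begin{lemma}\label{orbits}
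The orbits of Oliver's action form a usc decomposition $\D$ of $B^8$ such that
\begin{enumerate}
\item one element $E\subset\Int B^8$ is homeomorphic to $\RP^2$, and all the other elements are closed connected $3$-manifolds, of finitely many topological types;
\item the sphere $S^7$ is saturated, $\dim(B^8/\D)\le5$, and $\dim(S^7/\D)\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relation $R(\D)$ is a continuous image of $\SO(3)\times B^8$, so it is closed.
\smallskip

1. A smooth action of a compact Lie group on a compact manifold has finitely many orbit types. An orbit with finite isotropy group $\Gamma$ is the closed connected $3$-manifold $\SO(3)/\Gamma$. Every infinite closed subgroup of $\SO(3)$ contains a conjugate of the circle $T=\SO(2)$. Hence the remaining orbits are those which meet the fixed point set $\Phi$ of $T$.

Choose a cyclic $2$-subgroup $H\subset T$ whose order exceeds the orders of all finite isotropy groups of the $T$-action. Then $\Phi$ is the fixed point set of $H$, and by the Smith Theorem it has the mod $2$ homology of a point. Since $\Phi$ misses $S^7$, it is a closed smooth manifold. Therefore $\Phi$ consists of a single point $e$. Let $E$ be the orbit of $e$.

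The normalizer $\mathrm O(2)$ of $T$ preserves $\Phi$, so the isotropy group of $e$ is either $\mathrm O(2)$ or $\SO(3)$. Suppose that it is $\SO(3)$. Every irreducible real representation of $\SO(3)$ has odd dimension and thus contains a non-zero vector fixed by $T$. Applying this to the tangent space at $e$, we get $\dim\Phi>0$, which is false. Consequently, $E\cong\SO(3)/\mathrm O(2)\cong\RP^2$.
\smallskip

2. The points of $\Int B^8$ with a given finite isotropy type form a locally closed submanifold, which is a bundle with $3$-dimensional fiber over its image in $B^8/\D$. This image is a $\sigma$-compact manifold whose components have dimension at most $5$. For $S^7$ the same argument gives the bound $4$. It remains to apply the Countable Closed Sum Theorem.
\end{proof}

\section{Decomposing the $4$-ball into circles and $3$-manifolds}\label{s:four}

In this section we exhaust $\IR^4$ by copies of $B^2\times S^1\times S^1$ and fill the region between two consecutive copies with circles. The circles on the two sides of a separating $3$-torus run in different directions. This does no harm, because the whole torus will be a single element. Exhaustions of this kind are familiar from the work of M.~Gromov \cite{Gr} and of J.~Cheeger and Gromov \cite{CG} on collapsing with bounded curvature.

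\begin{proposition}\label{four}
There is a usc decomposition $\Z$ of $B^4$ such that
\begin{enumerate}
\item the sphere $S^3$ is an element, and every other element is a circle or a $3$-torus;
\item the union $A$ of all $3$-dimensional elements is closed;
\item $\dim(B^4/\Z)\le3$;
\item the space $B^4/\Z$ has small essential spheres.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Delta=\{u\in\IC:|u|\le1\}$, $\IT=\partial\Delta$, $J=\IT\setminus\{-1\}$, and $W=\Delta\times\IT\times\IT$. Consider the map
$$\psi:W\to W,\qquad \psi(u,s,t)=\Big(\frac{6+\operatorname{Re}u}{8}\cdot s,\ t,\ \exp(\sqrt{-1}\operatorname{Im}u)\Big).$$
The first coordinate of $\psi(u,s,t)$ determines $\operatorname{Re}u$ and $s$, the second is $t$, and the third determines $\operatorname{Im}u$. So $\psi$ is an embedding. Moreover,
\begin{equation}\label{image}
\psi(W)\subset\{u\in\Delta:\tfrac58\le|u|\le\tfrac78\}\times\IT\times J\subset\Int W.
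\end{equation}
Since $\psi$ moves the third coordinate to the second place, it follows that
\begin{equation}\label{square}
\psi^2(W)\subset U,\qquad\text{where }U=\Int\Delta\times J\times J\cong\IR^4.
\end{equation}
Let us call the sets $\{u\}\times\IT\times\{t\}$ the {\em middle circles} of $W$. The formula for $\psi$ shows that both $\psi(\Int W)$ and $\psi(\partial W)$ are unions of middle circles.

By Invariance of Domain, $\psi$ restricts to an open embedding of $\Int W$ into itself. The direct limit $\Omega$ of the sequence
$$\Int W\overset{\psi}{\longrightarrow}\Int W\overset{\psi}{\longrightarrow}\Int W\overset{\psi}{\longrightarrow}\cdots$$
is a $4$-manifold. In view of (\ref{image}), it comes with embeddings $j_i:W\to\Omega$, $i\ge0$, such that $j_i=j_{i+1}\circ\psi$. The compact sets $W_i=j_i(W)$ cover $\Omega$, the sets $\Int W_i$ are open in $\Omega$, and $W_i\subset\Int W_{i+1}$. By (\ref{square}),
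$$j_i(U)\subset W_i\subset j_{i+2}(U).$$
Thus $\Omega$ is the increasing union of the open $4$-cells $j_{2i}(U)$. By Theorem~\ref{brown} we may identify $\Omega$ with $\Int B^4$.

Put $T_i=j_i(\partial W)$ for $i\ge0$, and
$$L_0=\Int W_0,\qquad L_i=\Int W_i\setminus W_{i-1}=j_i(\Int W\setminus\psi(W))\quad\text{for }i\ge1.$$
The ball $B^4$ is the disjoint union of the sphere $S^3$, the $3$-tori $T_i$, and the open sets $L_i$. Each set $j_i^{-1}(L_i)$ is a union of middle circles. Let $\Z$ consist of $S^3$, the tori $T_i$, and the circles $j_i(C)$, where $C$ is a middle circle in $j_i^{-1}(L_i)$. Observe that every set $W_i$ is saturated.

Let us check that $\Z$ is usc. Put $K_0=W$ and $K_i=W\setminus\psi(\Int W)$ for $i\ge1$. These compact sets are unions of middle circles. Therefore the set
$$R_i=\big\{\big(j_i(u,s,t),\,j_i(u,s',t)\big):(u,s,t)\in K_i,\ s'\in\IT\big\}$$
is compact. The two points of a pair from $R_i$ lie on one circle of $\Z$, or both lie in $T_i$, or both lie in $T_{i-1}$. Consequently, for every $l$ the set
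$$R(\Z)\cap(W_l\times W_l)=\bigcup_{i=0}^{l}\big(R_i\cup(T_i\times T_i)\big)$$
is compact. Now let $(x,y)$ be the limit of a sequence $(x_\nu,y_\nu)\in R(\Z)$. If $x\in\Omega$, then $x\in\Int W_l$ for some $l$. For large $\nu$ we have $x_\nu\in W_l$ and hence $y_\nu\in W_l$, which yields $(x,y)\in R(\Z)$. The case $y\in\Omega$ is symmetric. In the remaining case both $x$ and $y$ belong to the element $S^3$. So $R(\Z)$ is closed.

It remains to verify the four properties. The first holds by construction, and the second holds because $B^4\setminus A=\bigcup_iL_i$ is open.
\smallskip

3. The space $B^4/\Z$ is the union of the countable set $A/\Z$ and the images of the sets $L_i$. Each of these images is homeomorphic to an open subset of $\Int\Delta\times\IT$. Hence $\dim(B^4/\Z)\le3$.
\smallskip

4. Identify $S^2$ with $\Delta/\partial\Delta$ and denote by $*$ the image of $\partial\Delta$. For $i\ge1$ consider the disk
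$$d_i:\Delta\to B^4,\qquad d_i(u)=j_i(u,1,-1).$$
Since $-1\notin J$, formula (\ref{image}) gives $d_i(\Int\Delta)\subset L_i$. Also $d_i(\partial\Delta)\subset T_i$. So $d_i$ induces a map $\sigma_i:S^2\to B^4/\Z$. The disk $d_i(\Delta)$ misses $W_{i-1}$, while every compact subset of $\Omega$ lies in some $W_l$. Hence each neighborhood of the point $S^3\in B^4/\Z$ contains all but finitely many of the sets $\sigma_i(S^2)$.

Let $\kappa:\Delta\to S^2$ send $u$ to the class of $2u$ if $|u|\le\frac12$, and to $*$ otherwise. Define $g_i:B^4\to S^2$ by $g_i(j_i(u,s,t))=\kappa(u)$ on $W_i$ and by $g_i=*$ outside $\Int W_i$. The two rules agree on $T_i$, so $g_i$ is continuous. By (\ref{image}), $g_i=*$ on $W_{i-1}=j_i(\psi(W))$. Thus $g_i=*$ outside $L_i$. In $L_i$ the map $g_i$ is constant on each circle of $\Z$. Therefore it induces a map $f_i:B^4/\Z\to S^2$.

The composition $f_i\circ\sigma_i$ is the self-map of $S^2$ induced by $\kappa$, which has degree $1$. For $l\ne i$ the disk $d_l(\Delta)$ misses $L_i$, so $f_i\circ\sigma_l$ is constant.
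\end{proof}

\section{Shrinking a decomposition over a closed set}\label{s:shrink}

A fixed point free action on a ball, such as the one of E.~Floyd and R.~Richardson \cite{FR}, can be used to produce actions with prescribed fixed point sets by letting the ball degenerate to a point; cf.\ \cite[Chapter~I]{Bre}. The next lemma adapts this well-known device to decompositions. For $F\subset\IR^d$ and $t\ge0$ we write $tF=\{tx:x\in F\}$.

\begin{lemma}\label{shrink}
Let $\D$ be a usc decomposition of $B^d$ in which $S^{d-1}$ is saturated, and let $E$ be either the empty set or an element of $\D$ contained in $\Int B^d$. Let $\Z$ be a usc decomposition of a compactum $Z$, let $A\subset Z$ be a closed saturated set, and let $r:Z\to[0,\frac12]$ be a map with $r^{-1}(0)=A$. Consider the family $\HH$ of the following sets:
\begin{itemize}
\item[(a)] $\{z\}\times r(z)F$, where $z\in Z\setminus A$, $F\in\D$ and $F\ne E$;
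\item[(b)] $\{z\}\times tF$, where $z\in Z$, $r(z)<t\le1$, $F\in\D$ and $F\subset S^{d-1}$;
\item[(c)] $C\times\{0\}$, where $C\in\Z$ and $C\subset A$;
\item[(d)] $\{(z,r(z)e):z\in C,\ e\in E\}$, where $C\in\Z$ and $C\cap A=\emptyset$.
\end{itemize}
The sets \textup{(d)} are omitted if $E=\emptyset$. Then
\begin{enumerate}
\item $\HH$ is a usc decomposition of $Z\times B^d$, and its elements of types \textup{(a)--(d)} are homeomorphic to $F$, $F$, $C$, and $C\times E$, respectively;
\item the set $Z\times S^{d-1}$ is saturated, and so is $Z'\times B^d$ for every saturated set $Z'\subset Z$;
\item if $E\ne\emptyset$, then there are maps $s:Z/\Z\to(Z\times B^d)/\HH$ and $\rho:(Z\times B^d)/\HH\to Z/\Z$ with $\rho\circ s=\mathrm{id}$;
\item the dimension of $(Z\times B^d)/\HH$ does not exceed
$$\max\big\{\dim(Z/\Z),\ \dim Z+\dim(B^d/\D),\ \dim Z+1+\dim(S^{d-1}/\D)\big\}.$$
\end{enumerate}
\end{lemma}

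\begin{proof}
1. Take a point $(z,x)\in Z\times B^d$. If $|x|>r(z)$, then it lies in exactly one set of $\HH$, which has type (b) with $t=|x|$. If $|x|\le r(z)$ and $z\in A$, then $x=0$, and the point lies in exactly one set, of type (c). If $|x|\le r(z)$ and $z\notin A$, then $x/r(z)$ belongs to a unique $F\in\D$. Again the point lies in exactly one set, which has type (a) if $F\ne E$ and type (d) if $F=E$. So $\HH$ is a partition. The assertion on topological types is clear, because $r>0$ outside $A$.

To prove that $R(\HH)$ is closed, consider the sets
\begin{align*}
R_a&=\big\{\big((z,r(z)x),(z,r(z)y)\big):z\in Z,\ (x,y)\in R(\D)\big\},\\
R_b&=\big\{\big((z,tx),(z,ty)\big):z\in Z,\ r(z)\le t\le1,\ (x,y)\in R(\D),\ |x|=1\big\},\\
R_c&=\big\{\big((z,0),(z',0)\big):(z,z')\in R(\Z),\ z\in A\big\},\\
R_d&=\big\{\big((z,r(z)e),(z',r(z')e')\big):(z,z')\in R(\Z),\ e,e'\in E\big\}.
\end{align*}
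Each of them is a continuous image of a compactum, and their union contains $R(\HH)$. It suffices to check that each of them lies in $R(\HH)$.

A pair from $R_a$ belongs to the diagonal if $z\in A$. Otherwise its points lie in one element of type (a) or (d). A pair from $R_b$ belongs to $R_a$ if $t=r(z)$. Otherwise its points lie in one element of type (b). The points of a pair from $R_c$ lie in one element of type (c). For a pair from $R_d$, the points $z,z'$ lie in one element $C\in\Z$. Since $A$ is saturated, either $C\subset A$ or $C\cap A=\emptyset$. In the first case the pair belongs to $R_c$, and in the second its points lie in one element of type (d).
\smallskip

2. Since $r<1$, the set $Z\times S^{d-1}$ is the union of the elements of type (b) with $t=1$. The second assertion holds because the projection $Z\times B^d\to Z$ sends each element of $\HH$ into an element of $\Z$.
\smallskip

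3. Let $\rho$ be induced by this projection. Fix a point $e\in E$. The map $z\mapsto(z,r(z)e)$ is a section of the projection, and it sends each element of $\Z$ into an element of type (c) or (d). So it induces the required map $s$.
\smallskip

4. The quotient space is the union of three parts, formed by the elements of type (a), of type (b), and of types (c) and (d). By the description of the elements, these parts are continuous injective images of the spaces
$$(Z\setminus A)\times\big((B^d/\D)\setminus\{E\}\big),\qquad \{(z,t):r(z)<t\le1\}\times(S^{d-1}/\D),$$
and $Z/\Z$, the last being replaced by $A/\Z$ if $E=\emptyset$. All three spaces are $\sigma$-compact, and an injective map is an embedding on each compact subset. Now the Countable Closed Sum Theorem gives the estimate.
\end{proof}

\section{Decompositions of balls and spheres}\label{s:main}

Now we combine the decompositions from Lemma~\ref{orbits} and Proposition~\ref{four}.

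\begin{theorem}\label{ball}
The ball $B^{12}$ has a $3$-decomposition $\HH$ such that
\begin{enumerate}
\item the elements of $\HH$ have finitely many topological types;
\item the boundary sphere $S^{11}$ is saturated;
\item $\dim(B^{12}/\HH)\le9$ and $\dim(S^{11}/\HH)\le8$;
\item the space $B^{12}/\HH$ has small essential spheres.
\end{enumerate}
\end{theorem}

\begin{proof}
Identify $B^{12}$ with $B^4\times B^8$ by a homeomorphism. Let $\D$ and $E$ be given by Lemma~\ref{orbits}, and let $\Z$ and $A$ be given by Proposition~\ref{four}. Put $r(z)=\min\{\frac12,\operatorname{dist}(z,A)\}$ for $z\in B^4$. Let $\HH$ be the usc decomposition of $B^4\times B^8$ provided by Lemma~\ref{shrink}.

The elements of types (a) and (b) are homeomorphic to $3$-dimensional orbits of Oliver's action. The elements of type (c) are homeomorphic to $S^3$ or to the $3$-torus. The elements of $\Z$ outside $A$ are circles, so every element of type (d) is homeomorphic to $S^1\times\RP^2$. Thus $\HH$ is a $3$-decomposition satisfying (1).

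Since $S^3\in\Z$, the boundary $(S^3\times B^8)\cup(B^4\times S^7)$ is saturated by Lemma~\ref{shrink}(2). This proves (2).

Lemma~\ref{shrink}(4) yields $\dim(B^{12}/\HH)\le\max\{3,\,4+5,\,4+1+4\}=9$. The function $r$ vanishes on $S^3$. Hence the image of the boundary is the union of one point, corresponding to the element $S^3\times\{0\}$, and of continuous injective images of the $\sigma$-compact spaces
$$S^3\times(0,1]\times(S^7/\D)\qquad\text{and}\qquad B^4\times(S^7/\D).$$
Both spaces have dimension at most $8$, and (3) follows.

Finally, (4) follows from Proposition~\ref{four}(4), Lemma~\ref{shrink}(3), and Lemma~\ref{small}(3).
\end{proof}

Since the boundary is saturated, we can pass to closed manifolds.

\begin{theorem}\label{sphere}
Let $P$ be a compact manifold with non-empty boundary, and let $M=\partial(B^{12}\times P)$; for example, let $M=S^m$ with $m\ge12$. Then $M$ has a $3$-decomposition $\G$, with elements of finitely many topological types, such that
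\begin{enumerate}
\item $\dim(M/\G)=\dim M-3$;
\item the group $H_2(M/\G)$ is not finitely generated;
\item the space $M/\G$ is not locally contractible and hence is not an ANR.
\end{enumerate}
\end{theorem}

\begin{proof}
The sphere $S^m$ is obtained for $P=B^{m-11}$. Let $\HH$ be the decomposition from Theorem~\ref{ball}. The sets $F\times\{p\}$, where $F\in\HH$ and $p\in P$, form a $3$-decomposition of $B^{12}\times P$ in which the closed set
$$M=(S^{11}\times P)\cup(B^{12}\times\partial P)$$
is saturated. Let $\G$ be its restriction to $M$. Then
$$M/\G=\big((S^{11}/\HH)\times P\big)\cup\big((B^{12}/\HH)\times\partial P\big)\subset(B^{12}/\HH)\times P.$$
By Theorem~\ref{ball}(3), $\dim(M/\G)\le8+\dim P=\dim M-3$. The opposite inequality is the Hurewicz inequality for the quotient map. This proves (1).

Fix a point $p\in\partial P$. The projection $M/\G\to B^{12}/\HH$ has the section $y\mapsto(y,p)$. By Theorem~\ref{ball}(4) and Lemma~\ref{small}(3), the space $M/\G$ has small essential spheres. Now (2) and (3) follow from the first two items of Lemma~\ref{small}.
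\end{proof}

The following corollary answers the two questions of Daverman stated at the beginning of the paper.

\begin{corollary}\label{answer}
For all $n\ge3$ and $k\ge9$ there are a closed connected orientable $(n+k)$-manifold $M$ and a usc decomposition $\G$ of $M$ into closed connected $n$-manifolds such that
\begin{enumerate}
\item $M/\G$ is a $k$-dimensional compactum which is not an ANR;
\item $\chi(M)\ne0$ if $n$ and $k$ are odd.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\G_0$ be the $3$-decomposition of $S^{k+3}$ given by Theorem~\ref{sphere}. For $n=3$ take $M=S^{k+3}$ and $\G=\G_0$. For $n\ge4$ take
$$M=S^{k+3}\times S^{n-3},\qquad\G=\{F\times S^{n-3}:F\in\G_0\}.$$
The elements of $\G$ are the fibers of a map of $M$ onto $S^{k+3}/\G_0$. So $\G$ is an $n$-decomposition and $M/\G\cong S^{k+3}/\G_0$, which gives (1). If $n$ and $k$ are odd, then $\chi(M)=2$ for $n=3$ and $\chi(M)=4$ for $n\ge5$.
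\end{proof}

\begin{remark}
If a map of finite polyhedra is simplicial and all its fibers have zero Euler characteristic, then its domain has zero Euler characteristic. In our example this count breaks down already in Proposition~\ref{four}. Each saturated set $W_i$ has $\chi(W_i)=0$, but the union of these sets is contractible.
\end{remark}

\section{Extension Theorem for $3$-decompositions}\label{s:ext}

Unlike Oliver's action, the decomposition from Theorem~\ref{ball} has no element of lower dimension. It can therefore be shrunk over an arbitrary closed set. As a result, the presence of an ambient manifold imposes no restriction on a closed saturated subset of large codimension.

\begin{theorem}[Extension Theorem]\label{extension}
Let $\G_0$ be a $3$-decomposition of a non-empty compactum $X\subset\IR^j$. Then there are an embedding $X\subset S^{j+12}$ and a $3$-decomposition $\G$ of $S^{j+12}$ such that $\G_0\subset\G$ and
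$$\dim(S^{j+12}/\G)=\max\{\dim(X/\G_0),\,j+9\}.$$
\end{theorem}

\begin{proof}
We may assume that $X\subset\Int B^j$. Let $\Z$ consist of the elements of $\G_0$ and the singletons of $B^j\setminus X$. The relation $R(\Z)$ is the union of $R(\G_0)$ and the diagonal, so $\Z$ is usc. By the Countable Closed Sum Theorem, $\dim(B^j/\Z)\le\max\{\dim(X/\G_0),j\}$.

Apply Lemma~\ref{shrink} with $Z=B^j$, $A=X$, $r(z)=\min\{\frac12,\operatorname{dist}(z,X)\}$, and $E=\emptyset$, taking for $\D$ the decomposition of $B^{12}$ from Theorem~\ref{ball}. The elements of types (a) and (b) are copies of elements of $\D$. Those of type (c) are the sets $C\times\{0\}$ with $C\in\G_0$, and there are none of type (d). We obtain a $3$-decomposition of the $(j+12)$-ball $B^j\times B^{12}$ which extends $\G_0$ on $X\times\{0\}$. By Lemma~\ref{shrink}(2), the boundary of this ball is saturated.

Glue two copies of the decomposed ball by the identity map of the boundary. This gives a decomposition $\G$ of $S^{j+12}$. The relation $R(\G)$ is the union of two compact sets, so $\G$ is a $3$-decomposition. The upper estimate for the dimension follows from Lemma~\ref{shrink}(4) and Theorem~\ref{ball}(3). The lower estimate follows from the inclusion $X/\G_0\subset S^{j+12}/\G$ and the Hurewicz inequality.
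\end{proof}

\begin{corollary}\label{reduction}
The following statements are equivalent:
\begin{enumerate}
\item every $3$-decomposition of a sphere has a finite-dimensional quotient space;
\item every $3$-decomposition of a closed manifold has a finite-dimensional quotient space;
\item every $3$-decomposition of a finite-dimensional compactum has a finite-dimensional quotient space.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are trivial. Each finite-dimensional compactum embeds in some $\IR^j$, so $(1)\Rightarrow(3)$ follows from Theorem~\ref{extension}.
\end{proof}

We do not know whether these statements are true. Our examples also leave some special cases of the two questions undecided. Their elements have several topological types, and one of these, $S^1\times\RP^2$, is non-orientable.

\begin{problem}
Let $\G$ be an $n$-decomposition of a closed manifold $M$. Is $M/\G$ an ANR if the elements of $\G$ are pairwise homeomorphic? If they are all orientable?
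\end{problem}

\begin{question}
What is the least $k$ for which some closed $(n+k)$-manifold has an $n$-decomposition whose quotient space is not an ANR? By Corollary~\ref{answer}, it does not exceed $9$.
\end{question}

\end{document}
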